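\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\def\op{\operatorname}
\def\k{{\Bbbk}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bP}{\mathbf{P}}
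\newcommand{\Wt}{\widetilde{W}}
\newcommand{\Nt}{\widetilde{\mathcal{N}}^\vee}
\newcommand{\ul}{{\mathsf u}}
\newcommand{\RHom}{\op{RHom}}
\newcommand{\supp}{\op{supp}}
\newcommand{\muhom}{\mu\mathit{hom}}

\begin{document}

\title[The small quantum group and microsheaves]
{The small quantum group and microsheaves on the affine Springer fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The principal block of the small quantum group is described in \cite{BL},
following \cite{ABG}, by coherent sheaves on the Springer resolution.
Bezrukavnikov, Boixeda Alvarez, McBreen and Yun \cite{BBMY2} embed the derived
category of torus equivariant coherent sheaves supported on its zero section
into the category of compactly supported microsheaves on an affine Springer
fiber for the Langlands dual group. They predict that this embedding is an
equivalence. We prove the prediction for all reductive groups. This gives
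homological mirror symmetry for the Springer resolution in its compactly
supported microsheaf form. It also shows that the graded principal block is
Koszul dual to the category of {\em all} compactly supported perverse
microsheaves. The proof rests on a highest weight theory for microsheaves: their
category is glued along semi-infinite cells, and a simple object is determined
by the highest torus fixed point in its support.
\end{abstract}

\maketitle
\tableofcontents

\section{The affine Springer fiber}

\subsection{Notations and conventions}

Sheaves have coefficients in a field $\k$ of characteristic zero. A sheaf means a
complex of sheaves in the classical topology, and operations on sheaves are
derived.

Let $G$ be a connected complex reductive group. Fix a maximal torus and a Borel
subgroup $T\subset B$, with unipotent radical $N$ and opposite unipotent radical
$N^-$. Put $\B=G/B$ and $d=\dim\B$. Let $W$ be the Weyl group, $w_0$ its longest
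element, $\X$ the cocharacter lattice of $T$, and $\Wt=\X\rtimes W$. Fix a regular
dominant $\nu\in\X$.

Let $\bI\subset G((t))$ be the Iwahori subgroup defined by $B$, and let
$Fl=G((t))/\bI$. For a simple affine reflection $s$ we write $\alpha_s$ for its
affine root and $\bP_s$ for its parahoric subgroup. The torus $\TT=T\times\C^*$
acts on $Fl$, the second factor by loop rotation.

We write $T^\vee$, $\B^\vee$, $\Nt=T^*\B^\vee$ and $\ul$ for the maximal torus,
the flag variety, the Springer resolution and the small quantum group of the
Langlands dual group.

\subsection{Semi-infinite cells}\label{cells}

Fix a nonzero regular element $\psi_1\in\op{Lie}T$ and set $\psi=t\psi_1$. The
affine Springer fiber of $\psi$ is
$$F=\{g\bI\in Fl \mid \op{Ad}(g^{-1})\psi\in\op{Lie}\bI\}.$$
It is a locally finite union of projective varieties. It is stable under $\TT$
and under the translations $t^\lambda$, $\lambda\in\X$, and it contains the
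disjoint flag varieties $\B_\lambda=t^\lambda\B$. Its $T$-fixed points are the
elements of $\Wt$.

The orbit $S_x=N((t))\,x\subset Fl$ consists of the points which tend to
$x\in\Wt$ under $\nu(a)$ as $a\to0$. Its closure is $\bigcup_{y\le x}S_y$, where
$\le$ is the generic Bruhat order of \cite{Lu1}. Intervals in this order are
finite, and $t^\lambda w\le t^\lambda w_0$ for $w\in W$.

One has $x<xs$ exactly when the gradient of $x(\alpha_s)$ is a positive root. In
that case $S_x\cup S_{xs}$ is a union of lines $g\bP_s/\bI$, and each of them has
exactly one point in $S_x$. The closure of $S_{xs}$ is then a union of such lines
as well. Every $x\in\Wt$ is the last term of an increasing chain
\begin{equation}\label{chain}
t^\lambda w_0<t^\lambda w_0s_1<\dots<t^\lambda w_0s_1\cdots s_k=x .
\end{equation}
Indeed, in terms of alcoves a step is increasing when it crosses a wall in the
direction of a certain fixed Weyl chamber. So it suffices to choose
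$t^\lambda w_0$ far from $x$ in the opposite direction and to take a minimal
gallery.

Each $C_x=S_x\cap F$ is an affine space of dimension $d$, see \cite{Lu2}. The
closures of these cells are the irreducible components of $F$. For $I\subset\Wt$
put $F_I=\bigcup_{x\in I}C_x$ and
$I^\downarrow=\{y\mid y\le x\text{ for some }x\in I\}$. Then $F_I$ is closed if
$I=I^\downarrow$; this applies to $F_{\le x}=\bigcup_{y\le x}C_y$.

Call $I$ {\em convex} if $x\le y\le z$ and $x,z\in I$ imply $y\in I$. In this case
$F_I$ is open in $F_{I^\downarrow}$, hence locally closed. Every finite subset of
$\Wt$ has a finite convex hull.

\subsection{The ambient symplectic variety}

We recall a construction from \cite{BBMY1}, \cite{BBMY2}. By means of an
invariant form, $\psi_1$ defines a homomorphism from the first congruence subgroup
of $G[[t^{-1}]]$ to $\Ga$. Let $X$ be the stack of $G$-bundles on $\mathbb P^1$
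with Iwahori level structure at $0$, and with level structure at $\infty$ given by
the kernel of this homomorphism. The group $\op{Aff}=\Ga\rtimes\Gm$ acts on $X$,
with $\Gm$ rotating $\mathbb P^1$. Put $\fX=X/\Gm$, and let
$$\M\subset T^*\fX$$
be the open set of covectors which do not vanish on the vector field of $\Ga$.

This is a smooth symplectic variety; we denote its Liouville form by $\theta$. A
point of $\M$ is a $G$-bundle with an Iwahori structure at $0$, a trivialization
at $\infty$, and a Higgs field $\varphi\,dt/t$. Here $\varphi=t\psi_1+O(1)$ at
$\infty$, and $\varphi$ lies in the pronilpotent radical of the Iwahori subalgebra
at $0$.

The fiber $F$ is identified with a closed conic Lagrangian in $\M$. The actions of
$\TT$ and $\X$ extend to $\M$, and $\X$ normalizes $\TT$ as it does on $Fl$. The
groups $T$ and $\X$ preserve the symplectic form, and loop rotation extends to the
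action by dilations. The translations do not preserve $\theta$.

\begin{lemma}\label{chart}
Let $x\in\Wt$. There exist an open $\TT$-stable neighborhood $V_x\subset\M$ of
$x$, a $T$-module $A=A^+\oplus A^-$, where $\nu$ has positive weights on $A^+$ and
negative weights on $A^-$, and a $T$-equivariant isomorphism $\phi:T^*A\to V_x$
with the following properties.

a) The set $\Lambda=\phi^{-1}(F)$ is a conic Lagrangian in $T^*A$, on which the
moment map of $T$ vanishes. If $\theta_A$ is the Liouville form of $T^*A$, then
$\phi^*\theta=\theta_A+df$ with $f|_\Lambda=0$.

b) The set $\phi^{-1}(C_x)$ is the conormal bundle of $A^+$, and $C_x\subset V_x$.

c) If $V_x$ meets $C_z$, then $z\ge x$.
\end{lemma}

\begin{proof}
The locus where the $G$-bundle is trivial is the open substack
$\B\times(\mathbb A^1/\Gm)$ of $\fX$. The part of $\M$ lying over it is $T^*\B$,
with its usual Liouville form and $T$-action (cf.\ \cite{Lu2} and the introduction
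to \cite{BH}). For $x=t^\lambda w$ let $A=wN^-B/B$, which is a $T$-module in
exponential coordinates. Let $\phi$ be the restriction of $t^\lambda$ to
$T^*A\subset T^*\B$, and let $V_x$ be its image.

Since $t^\lambda$ preserves $F$, we have $\Lambda=F\cap T^*A$. This is a
$T$-stable conic Lagrangian. The moment map $\mathsf m$ is obtained by evaluating
$\theta_A$ on the vector fields of $T$, so it vanishes on $\Lambda$. The form
$\theta$ is the contraction of the symplectic form with the Euler vector field.
Conjugation by $t^\lambda$ changes that field by the vector field of
$\pm\lambda$. This gives (a), with $f=\pm\langle\mathsf m,\lambda\rangle$.

The set of points of $\M$ attracted to $x$ by $\nu$ lies in the open $T$-stable
set $V_x$. It is therefore $A^+\oplus(A^-)^*$, the conormal bundle of $A^+$. The
cell $C_x$ is closed in it and has the same dimension $d$. This proves (b).

Finally, some cocharacter of $\TT$ contracts $V_x$ to $x$, and $C_z$ is
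$\TT$-stable. So if $C_z$ meets $V_x$, then $x$ lies in its closure. This proves
(c).
\end{proof}

\section{Functor to the category of microsheaves}

We first list the properties of microsheaves which will be used, and then recall
the functor of \cite{BBMY2}.

\subsection{Microsheaves}\label{micro}

For a manifold $Y$, assign to an open conic set $U\subset T^*Y$ the quotient of
the category of sheaves on $Y$ by those whose singular support $SS$ misses $U$.
The associated sheaf of stable categories is that of {\em microsheaves}. For a
smooth stack it is defined by smooth descent. This applies to $\M\subset T^*\fX$.
We use the following facts.

\smallskip
(M1) Microsheaves on the whole of $T^*Y$ are sheaves on $Y$. The complex of
morphisms between two microsheaves over $U$ is $R\Gamma(U,\muhom)$, where for
sheaves $\muhom$ is the functor of \cite[\S4.4]{KS}. See \cite{KS}, \cite{NS1}.

\smallskip
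(M2) Microsheaves on $\M$ supported in $F$ agree, as a sheaf of categories, with
microsheaves supported in $F\times\{0\}$ on the contact manifold
$(\M\times\R,\ dz+\op{Re}\theta)$, for a suitable Maslov datum. Microsheaves on a
contact manifold depend only on the cooriented contact structure and the Maslov
datum. On a contractible manifold any two Maslov data are isomorphic. See
\cite{NS1}, \cite{NS2}.

\smallskip
(M3) Microsheaves with complex Lagrangian support carry a perverse $t$-structure.
Restriction to open sets and the normalized microstalk functors are exact for it
\cite{CKNS}. An object is zero if its microstalks at generic points of the
Lagrangian vanish.

\smallskip
(M4) Verdier duality $\DD$ satisfies $SS(\DD\F)\subset-SS(\F)$ and commutes with
smooth pull-back up to shift. Hence it acts on microsheaves, and it dualizes
microstalks. On objects supported in $F$ with finite dimensional microstalks it is
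an anti-equivalence. It preserves perversity and supports, since $-1\in\C^*$
preserves every component of $F$.

\smallskip
Let $\cC$ be the category of microsheaves on $\M$ which are supported on finitely
many components of $F$ and whose microstalks have finite dimensional total
cohomology. In \cite{BBMY2} it is denoted by
$\mu\mathrm{Sh}_{\mathrm{Fl}_\psi,fs}(\M_\psi)$.

For a finite convex set $I\subset\Wt$, define $\cC(I)$ in the same way, using
microsheaves supported in $F_I$ on a conic open set in which $F_I$ is closed. The
choice of the open set is immaterial. An object of $\cC$ supported in
$F_{I^\downarrow}$ has a restriction to $\cC(I)$.

These categories are idempotent complete. Their $t$-structures are bounded, and
perverse objects have finite length, because the sum of the ranks of the generic
microstalks is additive and is positive on nonzero objects.

\begin{lemma}\label{local}
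Microsheaves on $V_x$ supported in $F$ form a category equivalent to that of
sheaves on $A$ with singular support in $\Lambda$. The equivalence is compatible
with supports and with $\muhom$. These sheaves are locally constant along the
orbits of $\nu(\R_{>0})$. They are constructible if their microstalks are finite
dimensional.
\end{lemma}

\begin{proof}
By Lemma \ref{chart}(a), the map $(m,z)\mapsto(\phi(m),z-\op{Re}f(m))$ is an
isomorphism $T^*A\times\R\to V_x\times\R$ which respects the contact forms. It
takes $\Lambda\times\{0\}$ to $(F\cap V_x)\times\{0\}$. Both manifolds are
contractible, so (M2) and (M1) give the equivalence. Local constancy along the
orbits follows from the vanishing of the moment map on $\Lambda$, see
\cite[Proposition 5.4.5]{KS}. Since $\Lambda$ is an algebraic conic Lagrangian,
the sheaves are locally constant along an algebraic stratification. Their stalks
are finite iterated extensions of shifted microstalks.
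\end{proof}

\subsection{The Kirillov category}\label{kir}

Let $Y$ be a stack with an action of $\op{Aff}$. Its {\em Kirillov category}
$\op{Kir}(Y)$ is the quotient of the category of constructible sheaves on $Y/\Gm$
by those which descend to $Y/\op{Aff}$, see \cite{Ga}, \cite[\S2]{BBMY2}. Verdier
duality and the usual functors for equivariant maps pass to these quotients. An
object vanishes if its restrictions to all $\op{Aff}$-orbits vanish. The Kirillov
category of an orbit is zero unless $\Ga$ acts freely on it, that is, unless some
covector over the orbit is nonzero on the vector field of $\Ga$.

Let $X_G$, $\fX_G$, $\M_G$ be defined like $X$, $\fX$, $\M$, but without the level
structure at $0$. Let $\pi:\fX\to\fX_G$ be the projection; its fiber is $\B$. For
a point of $\M_G$, the section $\varphi/t$ of the adjoint bundle is regular on
$\mathbb P^1$ and equals $\psi_1$ at $\infty$. It is therefore regular semisimple
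everywhere, and it reduces the bundle to $T$. Thus $\M_G$ consists of one point
over each of the bundles $t^\lambda$, $\lambda\in\X$. The covectors pulled back
from this point form $\B_\lambda\subset\M$.

Consequently the orbits of the $t^\lambda$ are the only orbits in $X_G$ with
nonzero Kirillov category. Each is the product of $\mathbb A^1$ with the
classifying stack of a unipotent group, so its Kirillov category is that of
complexes of vector spaces. Let $j_\lambda$ be the locally closed embedding of the
residual gerbe of $t^\lambda$ into $\fX_G$. Put
$\cW_\lambda=j_{\lambda!}\k\in\op{Kir}(X_G)$. Then
$\RHom(\cW_\lambda,\cW_\lambda)=\k$.

Replacing $\bI$ by $\bP_s$ gives a $\mathbb P^1$-bundle $\pi_s:\fX\to\fX_s$. The
action of the affine Hecke category on $\op{Kir}(X)$ is generated by the functors
$\Theta_s=\pi_s^*\pi_{s*}$ and by the automorphisms attached to the elements of
length zero. Let $\cD\subset\op{Kir}(X)$ be the subcategory generated by the
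objects $\pi^*\cW_\lambda$ under this action. It is the category $\cD_\psi$ of
\cite{BBMY2}.

\subsection{Springer resolution and microsheaves}

The singular support of a sheaf which descends to $X/\op{Aff}$ misses $\M$. So
microlocalization defines a functor $M$ from $\op{Kir}(X)$ to microsheaves on
$\M$. It is exact for the perverse $t$-structures and commutes with $\DD$. The
next statement collects the main results of \cite{BBMY2}.

\begin{theorem}[\cite{BBMY2}]\label{known}\hfill
\begin{enumerate}
\item There is an equivalence $\cD\cong D^bCoh^{T^\vee}_{\B^\vee}(\Nt)$, where the
subscript denotes set-theoretic support on the zero section.
\item The perverse $t$-structure restricts to $\cD$. Its heart $\cP$ is equivalent
to the category of finitely generated modules with nilpotent central character
over the Koszul dual of the principal block of weight graded $\ul$-modules.
\item The functor $M$ restricts to a full embedding $\cD\to\cC$.
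\end{enumerate}
\end{theorem}

\section{Microsheaves and the principal block of $\ul$}

\subsection{The result}

The following theorem is predicted in the introduction to \cite{BBMY2} and is left
open there.

\begin{theorem}\label{main}
The functor $M:\cD\to\cC$ is an equivalence. Hence
$$\mu\mathrm{Sh}_{\mathrm{Fl}_\psi,fs}(\M_\psi)\ \cong\
D^bCoh^{T^\vee}_{\B^\vee}(\Nt).$$
\end{theorem}

Together with Theorem \ref{known}(2) it gives a description of the block which
involves no choice of a subcategory of microsheaves.

\begin{corollary}
The category of all perverse microsheaves on $F$ with compact support and finite
dimensional microstalks is equivalent to the category of finitely generated
modules with nilpotent central character over the Koszul dual of the principal
block of weight graded $\ul$-modules.
\end{corollary}

We deduce Theorem \ref{main} from a classification of simple microsheaves.

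\begin{theorem}\label{simple}
For each $x\in\Wt$ there is a simple perverse object $L_x\in\cC$, unique up to
isomorphism, such that $C_x\subset\supp L_x\subset F_{\le x}$. It has rank one
along $C_x$. Every simple perverse object of $\cC$ is isomorphic to some $L_x$.
\end{theorem}

\begin{remark}
For perverse sheaves on a variety paved by affine spaces, the analogous statement
comes from extension by zero across a stratum. Microsheaves have no such operation
in general. We construct it across the cells $C_x$ in two steps. Proposition
\ref{formula} controls the morphisms supported on a cell, and Proposition
\ref{exist} supplies enough objects which extend.
\end{remark}

\subsection{Morphisms supported on a cell}

In this subsection a sheaf on a space with an action of $\R_{>0}$ is called
{\em monodromic} if it is locally constant along the orbits. All sheaves are
bounded.

Let $V=P\oplus Q$ be a Euclidean vector space with an action of $\R_{>0}$ which is
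diagonal in an orthonormal basis. Suppose that the weights are positive on $P$ and
negative on $Q$. Let $Y$ be a manifold with trivial action, and let
$\rho:V\times Y\to Y$ be the projection. For a sheaf $\cH$ on $V\times Y$ put
$$h(\cH)=\rho_*R\Gamma_{P\times Y}\cH .$$
The next lemma is a form of hyperbolic localization (\cite{GM}, \cite{Br}; compare
\cite{Ri}). We include the proof, since we need it for real parameters.

\begin{lemma}\label{base}
If $\cH$ is monodromic, then $h(\cH)_y\cong h(\cH|_{V\times\{y\}})$ for every
$y\in Y$.
\end{lemma}

\begin{proof}
Let $D_P\subset P$ and $D_Q\subset Q$ be the closed unit balls. Put
$D=D_P\times D_Q$ and $D'=D_P\times\partial D_Q$. We will show that $h(\cH)$ is the
fiberwise cohomology of the compact pair $(D,D')$ with coefficients in $\cH$.
Proper base change then gives the lemma. We omit the factor $Y$ from the notation.

The sheaf $R\Gamma_P\cH$ is monodromic and supported on $P$, and $P$ retracts onto
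$D_P$ along the orbits. So $h(\cH)=R\Gamma(D,R\Gamma_P\cH)$.

Next, the map $(R\Gamma_P\cH)|_D\to R\Gamma_{P\cap D}(\cH|_D)$ is an isomorphism.
This needs checking only at the points of $\partial D_P\times\{0\}$. The action
identifies $V\setminus Q$ with $\R_{>0}\times(\partial D_P\times Q)$. In these
coordinates $\cH$ and $P$ are pulled back from the second factor. Near the points
in question, $D$ is the preimage of $(0,1]\subset\R_{>0}$. The assertion follows,
and we get $h(\cH)=R\Gamma(D,D\setminus P;\cH)$.

Finally, the action identifies $V\setminus P$ with
$\R_{>0}\times(P\times\partial D_Q)$, and $\cH$ is again pulled back from the
second factor. The backward flow shrinks the $P$-coordinate and expands the
$Q$-coordinate. It therefore retracts $D\setminus P$ onto $D'$ along the orbits.
Hence $R\Gamma(D\setminus P,\cH)\cong R\Gamma(D',\cH)$.
\end{proof}

\begin{proposition}\label{formula}
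Let $A=A^+\oplus A^-$ be as in Lemma \ref{chart}, and let $C\subset T^*A$ be the
conormal bundle of $A^+$. If $\F,\G$ are sheaves on $A$ which are monodromic for
$\nu(\R_{>0})$, then
$$R\Gamma_C\big(T^*A,\muhom(\F,\G)\big)\cong
\RHom\big(R\Gamma_c(A^+,\F),\,R\Gamma_{A^+}(A,\G)\big)[-2\dim_\C A^+].$$
\end{proposition}

\begin{proof}
We use the functor $h$ for $V=A\times A$ and $P=A^+\times A^+$, with the diagonal
action. Let $\mathcal K=\mathcal Hom(pr_2^*\F,pr_1^!\G)$. Let $\op{sp}\mathcal K$
be its specialization along the diagonal, which is a sheaf on $TA=A\times A$. By
definition, $\muhom(\F,\G)$ is the Fourier--Sato transform of $\op{sp}\mathcal K$.
This transform is an equivalence, and it takes the constant sheaf on $TA^+=P$ to
$\k_C[-2\dim_\C A^+]$. So the left hand side equals
$h(\op{sp}\mathcal K)[-2\dim_\C A^+]$.

Let $j:V\times\R_{>0}\to V\times\R$ be the inclusion. Define
$q:V\times\R_{>0}\to A\times A$ by $q(a,v,\epsilon)=(a,a+\epsilon v)$. Then
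$\op{sp}\mathcal K$ is the restriction of $j_*q^*\mathcal K$ to $\epsilon=0$. The
maps $j$ and $q$ commute with $\nu$, which acts trivially on $\epsilon$. Thus
$j_*q^*\mathcal K$ is monodromic. By Lemma \ref{base}, $h(\op{sp}\mathcal K)$ is
the stalk at $0$ of $h(j_*q^*\mathcal K)$. The latter sheaf is the direct image of
$h(q^*\mathcal K)$ under $\R_{>0}\hookrightarrow\R$.

The automorphism $(a,v,\epsilon)\mapsto(a,a+\epsilon v,\epsilon)$ of
$V\times\R_{>0}$ preserves $P\times\R_{>0}$, and it turns $q$ into the projection.
So $h(q^*\mathcal K)$ is the constant sheaf with stalk $h(\mathcal K)$. We conclude
that $h(\op{sp}\mathcal K)\cong h(\mathcal K)$. It remains to note that
$$h(\mathcal K)=R\Gamma_{A^+\times A^+}(A\times A,\mathcal K)\cong
\RHom\big(R\Gamma_c(A^+,\F),R\Gamma_{A^+}(A,\G)\big)$$
by \cite[Propositions 3.1.13 and 3.1.15]{KS}.
\end{proof}

\subsection{Objects with a given highest cell}

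\begin{lemma}\label{clean}
The support of $M(\pi^*\cW_\lambda)$ is $\B_\lambda$. The category $\cD$ is stable
under $\DD$.
\end{lemma}

\begin{proof}
By \S\ref{kir}, the support is a union of some of the $\B_\mu$. It contains
$\B_\lambda$, because the singular support of $j_{\lambda!}\k$ contains the
conormal bundle of the gerbe. The projection formula gives
$$\RHom(\pi^*\cW_\mu,\pi^*\cW_\lambda)\cong
\RHom(\cW_\mu,\cW_\lambda)\otimes H^\bullet(\B).$$
Take $\mu=\lambda$ and apply Theorem \ref{known}(3). We see that
$M(\pi^*\cW_\lambda)$ is indecomposable. Its support is thus connected, and so
equals $\B_\lambda$.

For $\mu\ne\lambda$ the supports are disjoint, so the same formula gives
$\RHom(\cW_\mu,\cW_\lambda)=0$. This says that the $!$-restriction of
$j_{\lambda!}\k$ to the orbit of $t^\mu$ vanishes in the Kirillov category.
Dually, so does the $*$-restriction of $j_{\lambda*}\k$. Hence
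$j_{\lambda!}\k\to j_{\lambda*}\k$ is an isomorphism in $\op{Kir}(X_G)$, and
$\cW_\lambda$ is self-dual up to shift. The functor $\pi^*$ and the generators of
the Hecke action commute with $\DD$ up to shift. So $\DD$ preserves $\cD$.
\end{proof}

\begin{proposition}\label{exist}
For each $x\in\Wt$ there is an object $K_x\in\cP$ with
$C_x\subset\supp M(K_x)\subset F_{\le x}$.
\end{proposition}

\begin{proof}
It is enough to find such an object in $\cD$, since one of its perverse cohomology
objects will then do. For $x=t^\lambda w_0$ we take $\pi^*\cW_\lambda$. In view of
\eqref{chain}, it remains to show that if $x<xs$ and $K=K_x$ has the stated
property, then
$$C_{xs}\subset\supp M(\Theta_sK)\subset F_{\le xs}.$$
We represent $K$ by a perverse sheaf on $\fX$.

The pull-backs of one covector on $\fX_s$ form a projective line in $T^*\fX$. We
call it an {\em $s$-line}. A point $g\bI\in F$ lies on an $s$-line exactly when the
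$\alpha_s$-component of $\op{Ad}(g^{-1})\psi$ is zero. The $s$-line is then
$g\bP_s/\bI\subset F$. By \cite[Propositions 5.4.4 and 5.4.5]{KS}, $SS(\Theta_sK)$
is contained in the union of the $s$-lines which meet $SS(K)$. The closure of
$S_{xs}$ contains $F_{\le x}$ and is a union of lines $g\bP_s/\bI$. This gives the
second inclusion.

Now let $g\bI\in C_{xs}$, with $g=n\cdot xs$ and $n\in N((t))$. Then
$\op{Ad}(n^{-1})\psi$ lies in $\psi+\op{Lie}N((t))$, while the gradient of
$xs(\alpha_s)$ is negative. So the $\alpha_s$-component of $\op{Ad}(g^{-1})\psi$
vanishes, and $g\bI$ lies on an $s$-line $\ell$. By \S\ref{cells}, one point $z$ of
$\ell$ lies in $C_x$, and the others lie in $C_{xs}$. Thus $\ell\cap SS(K)=\{z\}$.

Pass to a smooth chart $Y$ of $\fX_s$. Let $\Sigma\subset T^*Y$ be the set of
covectors whose $s$-line meets $SS(K)$. It is a closed isotropic subvariety. The
lines $\ell$ found above give a Lagrangian subset of it. So a general such $\ell$
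corresponds to a smooth point $\eta\in\Sigma$, lying over some $y\in Y$. Choose a
germ of a holomorphic function $f$ at $y$, with $f(y)=0$ and $df_y=\eta$, such that
the graph of $df$ is transverse to $\Sigma$.

Near the fiber over $y$, the graph of $d(f\circ\pi_s)$ meets $SS(K)$ only at $z$.
So the vanishing cycles of $K$ for $f\circ\pi_s$ are concentrated at one point. By
the index formula \cite{Gi}, their Euler characteristic is, up to sign, the
intersection number at $z$ of this graph with the characteristic cycle of $K$. That
cycle is effective and passes through $z$, so the number is positive. Vanishing
cycles commute with proper direct image. Hence $\pi_{s*}K$ has nonzero vanishing
cycles for $f$ at $y$. Therefore $\eta\in SS(\pi_{s*}K)$ and
$\ell\subset SS(\Theta_sK)$. The general lines $\ell$ cover a dense subset of
$C_{xs}$, and the first inclusion follows.
\end{proof}

\subsection{The proof}

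Let $I\subset\Wt$ be finite and convex. Let $y$ be a minimal element of $I$, and
put $I'=I\setminus\{y\}$. Then $I'$ is convex and $C_y$ is closed in $F_I$. We have
$t$-exact functors of inclusion and restriction
\begin{equation}\label{seq}
\cC(\{y\})\longrightarrow\cC(I)\stackrel{j^*}{\longrightarrow}\cC(I').
\end{equation}
By Lemma \ref{chart}(c), $V_y$ does not meet $F_{I^\downarrow\setminus I}$. So
objects of $\cC(I)$ restrict to $V_y$, and by Lemma \ref{local} they give
constructible monodromic sheaves on $A$.

A sheaf on $A$ whose singular support lies in the conormal bundle of $A^+$ is a
constant sheaf on $A^+$. Thus $\cC(\{y\})$ is the derived category of finite
dimensional vector spaces. It is generated by the object $\delta$ which corresponds
to $\k_{A^+}$.

\begin{proposition}\label{glue}
The sequence \eqref{seq} is part of a recollement in the sense of
\cite[\S1.4]{BBD}. The restrictions of the $M(K_x)$, $x\in I$, generate $\cC(I)$ as
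a thick subcategory.
\end{proposition}

\begin{proof}
We argue by induction on $|I|$. For $\F,\G\in\cC(I)$, morphisms from and to
$\delta$ can be computed on $V_y$:
$$\RHom(\delta,\G)=R\Gamma_{A^+}(A,\G),\qquad
\RHom(\F,\delta)=R\Gamma_c(A^+,\F)^*[-2\dim_\C A^+].$$
Both are finite dimensional, and $\RHom(\delta,\delta)=\k$. So the inclusion of
$\cC(\{y\})$ has both adjoints. The quotient $\cC(I)/\cC(\{y\})$ is identified with
$$\delta^\perp=\{\G\mid\RHom(\delta,\G)=0\},$$
by sending $\G$ to the cone of $\RHom(\delta,\G)\otimes\delta\to\G$. To obtain the
recollement we must show that $j^*:\delta^\perp\to\cC(I')$ is an equivalence.

By (M1) and excision there is a distinguished triangle
$$R\Gamma_{C_y}\big(V_y,\muhom(\F,\G)\big)\longrightarrow\RHom(\F,\G)
\longrightarrow\RHom(j^*\F,j^*\G).$$
If $\G\in\delta^\perp$, its first term vanishes by Proposition \ref{formula}. Hence
$j^*$ is fully faithful on $\delta^\perp$. Since $\delta^\perp$ is idempotent
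complete, its essential image is a thick subcategory of $\cC(I')$. This image is
also the image of all of $\cC(I)$. It therefore contains the restrictions of the
$M(K_x)$, $x\in I'$. By induction these generate $\cC(I')$, so
$j^*|_{\delta^\perp}$ is an equivalence.

Finally, the restriction of $M(K_y)$ to $\cC(I)$ is a nonzero object of
$\cC(\{y\})$. So the thick subcategory generated by the $M(K_x)$, $x\in I$,
contains $\delta$. It also maps onto the quotient $\cC(I')$, and hence it is all of
$\cC(I)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
The functors in \eqref{seq} are $t$-exact, so the $t$-structure of $\cC(I)$ is
glued from the other two. By \cite[Proposition 1.4.26]{BBD}, the simple objects of
$\cC(I)$ are a shift of $\delta$ and the intermediate extensions of the simple
objects of $\cC(I')$. Two facts follow:
\begin{itemize}
\item[(i)] the heart of $\cC(I)$ has exactly $|I|$ simple objects;
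\item[(ii)] $j^*$ takes a simple object to a simple object or to zero.
\end{itemize}
Also, if $Z\subset F_I$ is compact, the objects supported in $Z$ form the same
category in $\cC$ and in $\cC(I)$. Such an object is simple in one of these
categories if and only if it is simple in the other.

Define $L_x$ to be a simple subquotient of $M(K_x)$ whose support contains $C_x$.
Then $\supp L_x\subset F_{\le x}$. Let $I$ be a finite convex set containing $x$.
The compact set $\supp L_x$ meets finitely many cells, so there is a finite convex
set $J$ with $I\subset J\subset I^\downarrow$ and $\supp L_x\subset F_J$. One passes
from $J$ to $I$ by removing minimal elements one at a time. By (ii), the
restriction $L_x|_I$ is simple. The case $I=\{x\}$ shows that $L_x$ has rank one
along $C_x$. The objects $L_x|_I$, $x\in I$, have different supports. By (i), they
are all the simple objects of $\cC(I)$.

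Now let $L\in\cC$ be any simple perverse object. Choose a finite convex $I$ with
$\supp L\subset F_I$. Then $L\cong L_x|_I$ in $\cC(I)$, where $x$ is the greatest
element of $\Wt$ lying in $\supp L$. Enlarge $I$ so that $F_I$ also contains
$\supp L_x$. This does not change $x$, and we get $L\cong L_x$ in $\cC$. This proves
both the uniqueness and the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Duality preserves supports, so Theorem \ref{simple} gives $\DD L_x\cong L_x$ for
all $x$.

We claim that $M$ takes a simple object $K\in\cP$ to a simple object. Choose a
simple subobject $L_x\subset M(K)$ and consider the composition
$$M(\DD K)\cong\DD M(K)\twoheadrightarrow\DD L_x\cong L_x\hookrightarrow M(K).$$
By Lemma \ref{clean}, $\DD K$ is a simple object of $\cP$. By Theorem
\ref{known}(3), the composition comes from a nonzero morphism $\DD K\to K$. Such a
morphism is an isomorphism. Hence $M(K)=L_x$, as claimed.

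The functor $M$ is exact and faithful on $\cP$, so objects of $\cP$ have finite
length. By the claim, $M$ takes a composition series of $K_x$ to a composition
series of $M(K_x)$. One of its factors is $L_x$. Thus every simple perverse object
of $\cC$ is in the image of $M$. These objects generate $\cC$ as a triangulated
category, and $M$ is a full embedding. So $M$ is an equivalence.
\end{proof}

\subsection{Microsheaves with support bounded above}

For a simple object the compactness assumption can be weakened.

\begin{proposition}\label{finite}
Let $L$ be a simple perverse microsheaf on $\M$ with finite dimensional
microstalks. If $L$ is supported in a finite union of sets $F_{\le z}$, then
$L\cong L_x$ for some $x$. In particular its support is compact.
\end{proposition}

\begin{proof}
Write the union as $F_J$ with $J=J^\downarrow$. Each element of $J$ has finitely
many elements of $J$ above it. So $J$ is the union of finite subsets
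$I_1\subset I_2\subset\cdots$ which are upward closed in $J$. They are convex, and
the $F_{I_n}$ form an open cover of $F_J$.

In a recollement, a subobject $L'\subset j^*L$ is the restriction of a subobject of
$L$, namely of the image of ${}^pj_!L'\to L$. By Proposition \ref{glue}, a subobject
of $L|_{I_n}$ therefore extends successively to all $I_m$, $m>n$. These extensions
glue to a subobject of $L$. Hence $L|_{I_n}$ is simple as soon as it is nonzero. It
is then isomorphic to $L_x|_{I_n}$, with $x$ independent of $n$. An isomorphism
between these simple objects is determined by its restriction to $C_x$, where both
have rank one. So the isomorphisms can be rescaled to be compatible, and they glue.
\end{proof}

For $I=W$ the Lagrangian $F_I\subset T^*\B$ is the union of the conormal bundles of
the Schubert cells, as was found in \cite{Lu2}. The heart of $\cC(W)$ is thus the
principal block of the category $\mathcal O$ of $G$. The proof of Theorem
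\ref{simple} shows that $L_w$, $w\in W$, restricts to the intersection cohomology
sheaf of the Schubert variety of $w$. A functor relating the two categories is
discussed in \cite{BH}.

Highest weight structures defined by a Hamiltonian torus action are known for
modules over quantizations of conical symplectic resolutions and of related
varieties, see \cite{BLPW}, \cite{BDMN}. They are the model for Proposition
\ref{glue}, although the argument above uses no quantization.

In \cite{BBMY2} it is also conjectured that microsheaves with arbitrary support in
$F$ embed into $T^\vee$-equivariant quasi-coherent sheaves on an open subset of the
multiplicative Springer resolution. We do not prove that conjecture, nor do we
compare microsheaves with the Fukaya category.

\end{document}
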